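\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\bv}[1]{{\bf #1}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Capacity Region of $K$ Interfering Users\\ with a Shared Power Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaussian interference channel~(GIFC) with $K$ pairs of users is studied under a constraint on the total power, such as the one imposed on secondary users who share the interference margin of a primary receiver. The entire capacity region is determined exactly, for every $K$ and every topology, when each user satisfies
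$4m[\sI+\sO+\sI\sO(1+\min\{\sI,\sO\})]\le \sS$.
Here $\sS$ is the user's signal-to-noise ratio, $\sI$ and $\sO$ are its largest incoming and outgoing interference-to-noise ratios, and $m\le K-1$ is the largest number of cross links at a terminal. The region is achieved by power control and treating interference as noise~(TIN), and the interference may be arbitrarily far above the noise. The condition is also necessary for the optimality of TIN, up to a factor $O(m)$, for all two-user channels and all networks with a symmetric gain matrix whose signal-to-noise ratios are at least one. For acyclic networks a quadratic condition suffices. It has the same order as the condition of Geng {\em et al.}, under which only a constant gap was known. It is further shown that classical power control uses the least total power among all coding schemes up to a load of $1-\sqrt{2\epsilon}$, where $\epsilon$ measures the coupling, and that the square root is sharp. For separate power constraints, a vanishing gap is obtained in place of an exact result.
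\end{abstract}

\begin{IEEEkeywords}
Capacity region, cognitive radio, Gaussian interference channel~(GIFC), interference margin, power control, treating interference as noise~(TIN)
\end{IEEEkeywords}

\section{Introduction}\label{SecIntr}

\subsection{Gaussian Interference Channel}

\IEEEPARstart{T}{he} capacity region of the two-user Gaussian interference channel~(GIFC) is known when both cross links are strong~\cite{Han81,Sato81}. With weak links, it is known to within one bit~\cite{Etkin08}, and exactly at special points of the boundary. These include the two corner points~\cite{PW16} and, in the noisy interference regime, the point of maximum sum rate~\cite{SKC09,MK09,AV09}. The latter is achieved by treating interference as noise~(TIN). Tan and Jafar~\cite{TanJafar26} recently enlarged this regime by a converse that uses no genie. On the other hand, Wydaeghe~\cite{Wydaeghe26} found a weak channel on which Gaussian Han--Kobayashi coding is strictly suboptimal.

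For $K$ users, the results on TIN are of two kinds. The first kind is exact but concerns the sum rate~\cite{SKC08,AV09}; see~\cite{Qu26} for finite alphabets. The second kind concerns the whole region but is approximate. Geng, Naderializadeh, Avestimehr and Jafar~\cite{GNAJ15} proved that TIN with power control is within $\log_2(3K)$ bits of the capacity region if the signal-to-noise ratio~(SNR) of each user is at least the product of its largest incoming and outgoing interference-to-noise ratios~(INRs), where INRs below one count as one.

\subsection{Cognitive Radio}

Huang, Ma, Lin and Bai~\cite{Huang10} asked how fast a secondary pair can communicate without violating the error requirement of a primary pair whose encoder is fixed. If the primary link has interference margin $\delta_1$, their scheme lets the primary receiver absorb an undecoded secondary signal of received power $\delta_1-1$.

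Suppose now that $K$ secondary pairs share this allowance, and that transmitter $i$ reaches the primary receiver with coefficient $a_i\ne0$. Their powers must obey $\sum_i a_i^2P_i\le\delta_1-1$. This is the interference temperature constraint of underlay radio~\cite{Clancy07,Gastpar07}. After each input is rescaled, it becomes a constraint on the total power. If the primary signal is modeled as part of the Gaussian noise at the secondary receivers, the rates available to the secondary users form the capacity region of a $K$-user GIFC with a shared power budget.

\subsection{The Problem and Its Answer}

We ask when TIN achieves this region {\em exactly and in its entirety}. Let $\sS_k$, $\sI_k$ and $\sO_k$ be the SNR and the largest incoming and outgoing INRs of user $k$, computed at the full budget. The answer is governed by the ratio
\begin{equation}\label{eqnRatio}
\Lambda=\max_k\frac{\sI_k+\sO_k+\sI_k\sO_k\left(1+\min\{\sI_k,\sO_k\}\right)}{\sS_k}.
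\end{equation}
Let each terminal have at most $m$ cross links.
\begin{itemize}
\item If $\Lambda\le 1/(4m)$, then TIN with power control achieves every point of the capacity region. Rate splitting, interference alignment and non-Gaussian inputs then give no gain at any operating point.
\item If $\Lambda>2300$, then it does not, provided that all $\sS_k\ge1$ and that $K=2$ or the gain matrix is symmetric.
\item If the network has no directed cycle, the cubic term of~(\ref{eqnRatio}) can be replaced by a quadratic one.
\end{itemize}
We know of no earlier published result that gives the whole capacity region of a fully connected GIFC with weak cross links, even for $K=2$.

The shared budget matters for these statements. We do not determine the exact region under separate power constraints, where we obtain only a vanishing gap. Nor do we determine the accessible capacity of~\cite{Huang10} for a general primary code.

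\subsection{Structure and Notations}

The paper is arranged as follows.
\begin{enumerate}
\item Sec.~\ref{SecProb} defines the model, collects facts on power control, and compares our approach with earlier work.
\item Sec.~\ref{SecCap} proves an outer bound~(Theorem~\ref{THplane}), the capacity theorem~(Theorem~\ref{THcap}) and the necessity of its condition~(Theorem~\ref{THnec}).
\item Sec.~\ref{SecEval} shows how to evaluate the region and gives numerical ranges.
\item Sec.~\ref{SecConc} concludes.
\end{enumerate}

Logarithms are natural. Bold capitals denote random vectors in $\mathbb{R}^n$, all with finite second moments. The density of $\bv A$ is $f_{\bv A}$, its differential entropy is $h(\bv A)$, and $D(\cdot\|\cdot)$ is relative entropy. The centered Gaussian law with covariance $v$ times the identity is $\cN_v$. The symbol $\bv G_v$ denotes a vector with this law, independent of everything else. For $p\in\mathbb{R}_+^K$ we write $|p|=\sum_ip_i$. Inequalities between vectors are componentwise.

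\section{Basic Definitions and Problem Statements}\label{SecProb}

\subsection{Gaussian Interference Channels with a Shared Budget}

{\em \underline{Encoding}:} The $K\ge2$ messages are independent and uniform. Transmitter $i$ maps its own message, of rate $R_i$, to $\bv X_i\in\mathbb{R}^n$. The encoders satisfy $\sum_i\E\|\bv X_i\|^2\le nP$, where $P>0$.

{\em \underline{Channel}:} Receiver $k$ observes
\begin{equation}
\bv Y_k=h_{kk}\bv X_k+\bv W_k,\qquad \bv W_k=\sum_{i\ne k}h_{ki}\bv X_i+\bv Z_k,
\end{equation}
where $\bv Z_k\sim\cN_1$ is independent of the inputs. The coefficients are real, of arbitrary signs, and known to all terminals. We write $g_{ki}=h_{ki}^2$ and $d_k=g_{kk}>0$.

{\em \underline{Decoding}:} Receiver $k$ knows all codebooks and estimates message $k$ from $\bv Y_k$.

\begin{definition}
The {\em capacity region} $\cC(P)$ is the closure of the set of rate vectors for which all average error probabilities can be made to vanish as $n\to\infty$.
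\end{definition}

\begin{definition}
The link strengths of user $k$ are
\begin{equation}
\sS_k=Pd_k,\quad \sI_k=P\max_{i\ne k}g_{ki},\quad \sO_k=P\max_{j\ne k}g_{jk},\quad \sM_k=\min\{\sI_k,\sO_k\}.
\end{equation}
The {\em interference graph} has an edge $i\to k$ whenever $i\ne k$ and $g_{ki}>0$. The integer $m\ge1$ is any bound on its in-degrees and out-degrees. The network is {\em acyclic} if this graph has no directed cycle.
\end{definition}

Many-to-one, one-to-many and cascade channels are acyclic. So is any hierarchy in which a user disturbs only users of lower rank.

\subsection{Treating Interference as Noise}

For a power vector $p\in\mathbb{R}_+^K$, put
\begin{equation}
w_k=1+\sum_{i\ne k}g_{ki}p_i,\quad s_k=w_k+d_kp_k,\quad \gamma_k=\frac{d_kp_k}{w_k},\quad R_k(p)=\frac12\log(1+\gamma_k).
\end{equation}

\begin{definition}
The {\em TIN region} $\cT(P)$ is the set of all $R$ such that $0\le R\le R(p)$ for some $p$ with $|p|\le P$.
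\end{definition}

No convex hull is taken. Gaussian codebooks with single-user decoding give $\cT(P)\subseteq\cC(P)$.

{\bf Problem formulation:}
\begin{center}
{\em given the gains and $P$, decide whether $\cC(P)=\cT(P)$.}
\end{center}

The next two lemmas are standard in power control~\cite{FM93,Yates95,RLT98}. We prove them in the form needed here.

\begin{lemma}\label{LMgeom}
\begin{enumerate}
\item Every $R\in\cT(P)$ equals $R(p)$ for some $p$ with $|p|\le P$.
\item If $R\in\mathbb{R}_+^K\setminus\cT(P)$, then $tR=R(p)$ for some $t\in(0,1)$ and some $p$ with $|p|=P$.
\item If $p_k>0$ and $R_k(p')>R_k(p)$ for all $k$, then $|p'|>|p|$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
1) Choose $p$ with the least $|p|$ subject to $R(p)\ge R$. If $R_k(p)>R_k$, then $p_k$ can be lowered without hurting any other user, a contradiction.

2) The set $\cT(P)$ is compact, is closed under lowering coordinates, and contains a positive vector. Hence there is a largest $t$ with $tR\in\cT(P)$, and $0<t<1$. Write $tR=R(p)$. If $|p|<P$, scaling $p$ up raises every positive rate, which contradicts the choice of $t$.

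3) Let $c=p'_k/p_k$ be the smallest of these ratios. If $c\le1$, then $w'_k\ge cw_k$, and so $\gamma'_k\le\gamma_k$. Hence $c>1$.
\end{IEEEproof}

Define the matrix $\alpha$ by $\alpha_{ki}=g_{ki}p_i/w_k$ for $i\ne k$ and $\alpha_{kk}=0$. Its $k$-th row sums to $1-1/w_k<1$. Regarding $p$ as a row vector, we may therefore put
\begin{equation}\label{eqnDual}
x=p\sum_{j\ge0}\alpha^j,\qquad \lambda_k=\frac{x_k}{w_k},\qquad \nu_i=1+\sum_{k\ne i}g_{ki}\lambda_k,\qquad \mu_k=\frac{\nu_ks_k}{d_k}.
\end{equation}
We call the positive numbers $\mu_k$ the {\em dual weights} of $p$.

\begin{lemma}\label{LMdual}
We have $x_k=\nu_kp_k=\lambda_kw_k\le\mu_k$ and $|\lambda|=|p|$. If the network is acyclic, then $x_k\le|p|$ for all $k$.
\end{lemma}

\begin{IEEEproof}
The vector $x$ satisfies
\begin{equation}\label{eqnx}
x_i=p_i+\sum_kx_k\alpha_{ki}.
\end{equation}
The right side equals $\nu_ip_i$, which is at most $\mu_i$. Summing~(\ref{eqnx}) over $i$ gives $|x|=|p|+|x|-|\lambda|$. The $(i,k)$ entry of $\sum_j\alpha^j$ is the expected number of visits to $k$ of a killed Markov chain that starts at $i$ and has transition matrix $\alpha$. In an acyclic network no state is visited twice, so this entry is at most one.
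\end{IEEEproof}

\subsection{Relationships Between Our Approach and Existing Works}

\begin{enumerate}
\item The closest work is that of Tan and Jafar~\cite{TanJafar26}, on the sum capacity of two users. Their converse compares an output with a Gaussian observation of the same codeword along an interpolating path. Lemma~\ref{LMrev} below is their comparison, and its proof is a continuous version of their path. We state it for an arbitrary interference vector and arbitrary reference variances, with no condition on a reverse link.

\item Our contribution on the converse side is to combine this comparison with the entropy power inequality at each receiver and with the dual weights~(\ref{eqnDual}), which come from uplink--downlink duality~\cite{RLT98}. The terms proportional to $\gamma_k$ then cancel exactly. What remains can be bounded uniformly over the whole boundary, including the points where some users are nearly or completely silent.

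\item The necessity proof uses short bursts of high power. That time sharing between power levels can beat TIN was observed for the symmetric two-user sum rate in~\cite{CostaNair12}; see also~\cite{TanJafar26}.
\end{enumerate}

\section{The Capacity Region}\label{SecCap}

\subsection{Two Inequalities for Sums}

Call a random vector {\em smooth} if it is the sum of some random vector and an independent Gaussian vector with nonsingular covariance. The facts we use about smooth vectors are listed in the Appendix. For smooth $\bv A$ and $v>0$, define
\begin{equation}
\Delta(\bv A;v)=v\,D(\bv A\|\cN_v),\qquad
e(\bv A;v)=\E\left\|\bv A+v\nabla\log f_{\bv A}(\bv A)\right\|^2 .
\end{equation}
Both are finite and nonnegative, and both vanish for $\bv A=\bv G_v$. The number $v$ need not be the variance of $\bv A$. We have $\Delta(c\bv A;c^2v)=c^2\Delta(\bv A;v)$ for $c\ne0$, and
\begin{equation}\label{eqnEnt}
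h(\bv A)=\frac n2\log(2\pi ev)+\frac{\E\|\bv A\|^2-nv}{2v}-\frac{\Delta(\bv A;v)}{v}.
\end{equation}
When the reference variance $v$ of $\bv A$ is understood, we write
\[
e_{\bv A}(\tau)=e(\bv A+\bv G_{\tau-v};\tau),\qquad \tau\ge v .
\]
The first lemma contains a form of the entropy power inequality~\cite{Stam59,Blachman65}.

\begin{lemma}\label{LMsub}
Let $\bv A$ and $\bv B$ be independent, centered and smooth, with reference variances $v$ and $u$. Then $e_{\bv A}$ is nonincreasing, and
\begin{align}
\Delta(\bv A;v)&=\frac12\int_0^1e_{\bv A}(v/t)\,dt,\label{eqnInt}\\
\Delta(\bv A+\bv B;v+u)&\le\Delta(\bv A;v)+\Delta(\bv B;u).\label{eqnSub}
\end{align}
\end{lemma}

\begin{IEEEproof}
By~(\ref{eqnDB}), the derivative of $D(\bv A+\bv G_{\tau-v}\|\cN_\tau)$ in $\tau$ is $-e_{\bv A}(\tau)/(2\tau^2)$. By convexity, this divergence is at most $\E\|\bv A\|^2/(2\tau)+D(\cN_{\tau-v}\|\cN_\tau)$, which tends to zero as $\tau\to\infty$. Integrating and putting $\tau=v/t$ gives~(\ref{eqnInt}).

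Let $\varphi_{\bv A}=\bv A+v\nabla\log f_{\bv A}(\bv A)$, and define $\varphi_{\bv B}$ and $\varphi_{\bv A+\bv B}$ likewise with $u$ and $v+u$. By~(\ref{eqnScoreSum}),
$\varphi_{\bv A+\bv B}=\E[\varphi_{\bv A}+\varphi_{\bv B}\,|\,\bv A+\bv B]$.
The two terms on the right are independent and centered. Hence
\[
e(\bv A+\bv B;v+u)\le e(\bv A;v)+e(\bv B;u).
\]
With a Gaussian second summand, this shows that $e_{\bv A}$ is nonincreasing. Applied to $\bv A+\bv G_{v/t-v}$ and $\bv B+\bv G_{u/t-u}$ and integrated over $t$, it gives~(\ref{eqnSub}).
\end{IEEEproof}

The second lemma bounds the divergence of a sum from below. As explained in Sec.~\ref{SecProb}, it is adapted from~\cite[Sec.~III]{TanJafar26}.

\begin{lemma}\label{LMrev}
Let $\bv X$ and $\bv W$ be independent and centered, with $\bv W$ smooth. For all $p\ge0$ and $r>w>0$,
\begin{equation}\label{eqnRev}
\Delta(\bv X+\bv W;p+w)\ \ge\ \Delta(\bv X+\bv G_r;p+r)-\frac{p+w}{r-w}\,\Delta(\bv W;w).
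\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $s=p+w$, $v=p+r$ and $\bv V=\bv X+\bv G_r$. The reference variances of $\bv V$ and $\bv W$ are $v$ and $w$. For $t\in(0,1)$, let $a=s/t$ and $b=v/(1-t)$. Let $(\bv N_1,\bv N_2)$ be a centered Gaussian pair, independent of $(\bv X,\bv W)$, whose coordinate pairs are independent with covariance
\[
\begin{pmatrix}a-s&-p\\-p&b-p\end{pmatrix}.
\]
This matrix is positive definite, since $(a-s)(b-p)=s(p+r/t)>p^2$. Define
\[
\bv A=\bv X+\bv W+\bv N_1,\qquad \bv B=\bv X+\bv N_2,\qquad \Phi(t)=D\big((\bv A,\bv B)\,\|\,\cN_a\otimes\cN_b\big).
\]

{\em \underline{Step 1 (the derivative)}:} Let $f$ be the density of $(\bv A,\bv B)$, and put
\[
\xi=\bv A+a\nabla_1\log f(\bv A,\bv B),\qquad \zeta=\bv B+b\nabla_2\log f(\bv A,\bv B).
\]
As $t$ varies, the two noise variances change by the same amounts as $a$ and $b$, and the cross covariance stays fixed. Since $a'=-a^2/s$ and $b'=b^2/v$, formula~(\ref{eqnDB}) gives
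\begin{equation}\label{eqnPhi}
2\Phi'(t)=\frac{\E\|\xi\|^2}{s}-\frac{\E\|\zeta\|^2}{v}
=\Big(\frac1s-\frac1v\Big)\E\Big\|\zeta+\frac{v(\xi-\zeta)}{v-s}\Big\|^2-\frac{\E\|\xi-\zeta\|^2}{v-s}.
\end{equation}
The second equality follows by expanding the squares.

{\em \underline{Step 2 (the positive term)}:} Write $\sigma=\nabla\log f_{\bv B}(\bv B)$. Given $\bv B$, the two components of the joint score have means $0$ and $\sigma$. By~(\ref{eqnScore}), $\E[\bv N_2|\bv B]=-(b-p)\sigma$. Hence
\[
\E[\bv X|\bv B]=\bv B+(b-p)\sigma,\qquad \E[\bv N_1|\bv B]=p\sigma,\qquad \E[\bv W|\bv B]=0.
\]
It follows that $\E[\xi|\bv B]=\E[\bv A|\bv B]=\bv B+b\sigma=\E[\zeta|\bv B]$. By Jensen's inequality,
\begin{equation}\label{eqnPos}
\E\Big\|\zeta+\frac{v(\xi-\zeta)}{v-s}\Big\|^2\ge\E\|\bv B+b\sigma\|^2=e_{\bv V}\Big(\frac v{1-t}\Big).
\end{equation}

{\em \underline{Step 3 (the negative term)}:} Put $\bv U=(\bv U_1,\bv U_2)=(\bv W+\bv N_1,\bv N_2)$. Then $(\bv A,\bv B)=\bv U+(\bv X,\bv X)$ is a sum of independent vectors, and $\bv A-\bv B=\bv U_1-\bv U_2$. By~(\ref{eqnScoreSum}),
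\begin{equation}\label{eqnLift}
\xi-\zeta=\E\big[\bv U_1-\bv U_2+a\nabla_1\log f_{\bv U}(\bv U)-b\nabla_2\log f_{\bv U}(\bv U)\,\big|\,\bv A,\bv B\big].
\end{equation}
Let $c=p/(b-p)$, $\bv T=\bv U_1+c\,\bv U_2$ and $\tau=a-cb$. The vector $\bv N_1+c\,\bv N_2$ is independent of $\bv N_2$ and has variance $\tau-w$ per coordinate. So $\bv T$ has the law of $\bv W+\bv G_{\tau-w}$, and
$f_{\bv U}(u_1,u_2)=f_{\bv T}(u_1+cu_2)f_{\bv N_2}(u_2)$.
The vector inside the expectation in~(\ref{eqnLift}) therefore equals
\[
\bv U_1-\bv U_2+\frac{b\,\bv U_2}{b-p}+(a-cb)\nabla\log f_{\bv T}(\bv T)=\bv T+\tau\nabla\log f_{\bv T}(\bv T).
\]
Moreover, $\tau-w/t=pr(1-t)/[t(r+pt)]\ge0$. By Jensen's inequality and Lemma~\ref{LMsub},
\begin{equation}\label{eqnNeg}
\E\|\xi-\zeta\|^2\le e_{\bv W}(\tau)\le e_{\bv W}(w/t).
\end{equation}

{\em \underline{Step 4 (the endpoints)}:} We have $\Phi(t)\ge D(\bv B\|\cN_b)$, and the right side tends to $\Delta(\bv V;v)/v$ as $t\to0$. For $t\to1$, use the chain rule
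\[
\Phi(t)=D(\bv A\|\cN_a)+\E D(P_{\bv B|\bv A}\|\cN_b).
\]
The first term is at most $\Delta(\bv X+\bv W;s)/s$ by data processing. Write $\bv W=\bv W_0+\bv G_\eta$ with $\eta>0$. By convexity, the second term can only increase if we also condition on $(\bv X,\bv W_0)$. Given $(\bv X,\bv W_0,\bv A)$, the vector $\bv B$ is Gaussian. Its conditional mean has second moment at most $\E\|\bv X\|^2+np^2/\eta$, and its conditional variance per coordinate is within $p+p^2/\eta$ of $b$. Since $b\to\infty$, the second term tends to zero.

Finally, insert~(\ref{eqnPos}) and~(\ref{eqnNeg}) into~(\ref{eqnPhi}) and integrate over $(0,1)$. By~(\ref{eqnInt}) and Step~4,
\[
\frac{\Delta(\bv X+\bv W;s)}s-\frac{\Delta(\bv V;v)}v\ge\Big(\frac1s-\frac1v\Big)\Delta(\bv V;v)-\frac{\Delta(\bv W;w)}{v-s}.
\]
This is~(\ref{eqnRev}), because $v-s=r-w$.
\end{IEEEproof}

\subsection{An Outer Bound Through a Given Operating Point}

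Fix $p\in\mathbb{R}_+^K$. Call $r\in(0,\infty]^K$ {\em admissible} if, for every $k$,
\begin{equation}\label{eqnAdm}
\sum_{i\ne k}g_{ki}r_i\le1\qquad\mbox{and}\qquad w_k<d_kr_k .
\end{equation}
We use $0\cdot\infty=0$, so that $r_i=\infty$ is allowed only for a user who disturbs nobody. For arbitrary weights $\mu\in\mathbb{R}_+^K$, put
\begin{equation}
\pi_k=\frac{\mu_k}{s_k},\qquad
c_i=\pi_id_i-\sum_{k\ne i}\pi_k\gamma_kg_{ki},\qquad
\theta_k=\frac{1+p_k/r_k}{1-w_k/(d_kr_k)}.
\end{equation}
Note that $c_i$ is the partial derivative of $2\mu\cdot R(p)$ with respect to $p_i$. It is the price of power for user $i$.

\begin{theorem}\label{THplane}
Suppose that $r$ is admissible and that
\begin{equation}\label{eqnPrice}
\sum_{k\ne i}\pi_k\theta_kg_{ki}\le c_i\qquad\mbox{for all }i.
\end{equation}
Then, for every $n$ and all independent inputs with $\E\|\bv X_i\|^2\le nq_i$,
\begin{equation}\label{eqnPlane}
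\frac1n\sum_k\mu_kI(\bv X_k;\bv Y_k)\le\mu\cdot R(p)+\frac12\sum_ic_i(q_i-p_i).
\end{equation}
\end{theorem}

\begin{IEEEproof}
The idea is to measure the structure in the code of user $i$ by one number $E_i$. Lemma~\ref{LMsub} limits what the other receivers can gain from this structure, and Lemma~\ref{LMrev} shows what receiver $i$ must lose.

Centering the inputs preserves the mutual informations and does not raise the powers. Since $c_i\ge0$, we may assume that the inputs are centered and that $\E\|\bv X_i\|^2=nq_i$. Apply~(\ref{eqnEnt}) to both terms of $I(\bv X_k;\bv Y_k)=h(\bv Y_k)-h(\bv W_k)$, with $v=s_k$ and $v=w_k$. In the weighted sum, the coefficient of $n(q_i-p_i)/2$ is
\[
\frac{\mu_id_i}{s_i}+\sum_{k\ne i}\mu_kg_{ki}\Big(\frac1{s_k}-\frac1{w_k}\Big)=c_i .
\]
Thus the left side of~(\ref{eqnPlane}) equals its right side plus $\Omega/n$, where
\[
\Omega=\sum_k\pi_k\big[(1+\gamma_k)\Delta(\bv W_k;w_k)-\Delta(\bv Y_k;s_k)\big].
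\]

Let $E_i=\Delta(\bv X_i+\bv G_{r_i};p_i+r_i)$, and let $E_i=0$ if $r_i=\infty$. By~(\ref{eqnAdm}), $\bv W_k$ has the law of a sum of independent vectors $h_{ki}(\bv X_i+\bv G_{r_i})$, one for each edge $i\to k$, and Gaussian noise of variance $1-\sum_{i\ne k}g_{ki}r_i$. Their reference variances add up to $w_k$. By~(\ref{eqnSub}),
\begin{equation}\label{eqnRx}
\Delta(\bv W_k;w_k)\le\sum_{i\ne k}g_{ki}E_i .
\end{equation}
Next apply Lemma~\ref{LMrev} to $h_{kk}\bv X_k$ and $\bv W_k$, with $(d_kp_k,w_k,d_kr_k)$ in place of $(p,w,r)$. Since $s_k/(d_kr_k-w_k)=\theta_k-1$, we get
\begin{equation}\label{eqnTx}
\Delta(\bv Y_k;s_k)\ge d_kE_k-(\theta_k-1)\Delta(\bv W_k;w_k).
\end{equation}
If $r_k=\infty$, this only says that $\Delta(\bv Y_k;s_k)\ge0$. Using~(\ref{eqnTx}) and then~(\ref{eqnRx}),
\[
\Omega\le\sum_iE_i\Big[\sum_{k\ne i}\pi_k(\gamma_k+\theta_k)g_{ki}-\pi_id_i\Big]
=\sum_iE_i\Big[\sum_{k\ne i}\pi_k\theta_kg_{ki}-c_i\Big]\le0 .
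\]
\end{IEEEproof}

For the dual weights of $p$, we have $\pi_k=\nu_k/d_k$ and $\pi_k\gamma_k=\lambda_k$. Hence $c_i=1$ for all $i$, and~(\ref{eqnPrice}) becomes
\begin{equation}\label{eqnTest}
\sum_{k\ne i}\frac{g_{ki}}{d_k}\cdot\frac{\nu_k+x_k/r_k}{1-w_k/(d_kr_k)}\le1\qquad\mbox{for all }i.
\end{equation}
If~(\ref{eqnTest}) holds for some admissible $r$, then Theorem~\ref{THplane} and Fano's inequality give
\begin{equation}\label{eqnSupport}
2\mu\cdot R'-P'\le2\mu\cdot R(p)-|p|\qquad\mbox{for all }P'\mbox{ and all }R'\in\cC(P').
\end{equation}

\subsection{Sufficient Conditions}

\begin{theorem}\label{THcap}
We have $\cC(P)=\cT(P)$ in each of the following cases.
\begin{enumerate}
\item The topology is arbitrary, and every user satisfies
\begin{equation}\label{eqnCubic}
4m\left[\sI_k+\sO_k+\sI_k\sO_k(1+\sM_k)\right]\le\sS_k .
\end{equation}
\item The network is acyclic, and every user satisfies
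\begin{equation}\label{eqnQuad}
3m\left[\sI_k+\sO_k+m\,\sI_k\sO_k\right]\le\sS_k .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
We first verify~(\ref{eqnTest}) at every $p$ with $|p|=P$. Take $r_k=P/(m\sO_k)$. Each sum in~(\ref{eqnAdm}) has at most $m$ nonzero terms, each at most $1/m$. Since $|p|=|\lambda|=P$, we have $w_k\le1+\sI_k$ and $\nu_k\le1+\sO_k$. Hence
\begin{equation}\label{eqnThree}
\frac{w_k}{d_kr_k}\le\frac{m\sO_k(1+\sI_k)}{\sS_k},\qquad
\frac{g_{ki}\nu_k}{d_k}\le\frac{\sI_k(1+\sO_k)}{\sS_k},\qquad
\frac{g_{ki}x_k}{d_kr_k}\le\frac{m\sI_k\sO_k}{\sS_k}\cdot\frac{x_k}P .
\end{equation}
For fixed $i$, at most $m$ of the gains $g_{ki}$ with $k\ne i$ are nonzero.

In Case~1, the first quantity in~(\ref{eqnThree}) is at most $1/4$, so $r$ is admissible. The second sums over $k\ne i$ to at most $1/4$. From $x_k=\nu_kp_k=\lambda_kw_k$ we get
\[
x_k\le(1+\sM_k)(p_k+\lambda_k).
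\]
So the third sums to at most $(|p|+|\lambda|)/(4P)=1/2$. The left side of~(\ref{eqnTest}) is therefore at most $(1/4+1/2)/(3/4)=1$.

In Case~2, the first quantity is at most $1/3$, and the second sums to at most $1/3$. Lemma~\ref{LMdual} gives $x_k\le P$, so the third also sums to at most $1/3$. The left side of~(\ref{eqnTest}) is at most $(2/3)/(2/3)=1$.

Now suppose that $R\in\cC(P)\setminus\cT(P)$. By Lemma~\ref{LMgeom}, $tR=R(p)$ with $t<1$ and $|p|=P$. Then~(\ref{eqnSupport}) gives $\mu\cdot R\le t\,\mu\cdot R$. This is impossible, since $R\ne0$ and all dual weights are positive.
\end{IEEEproof}

\begin{corollary}
Under either condition of Theorem~\ref{THcap}, the region $\cT(P)$ is convex. The capacity region is unchanged when the direction of every link is reversed.
\end{corollary}

\begin{IEEEproof}
The set $\cC(P)$ is convex by time sharing. In the reversed network, the powers $\lambda$ produce interference plus noise $\nu_k$ at receiver $k$. As $d_k\lambda_k/\nu_k=\gamma_k$ and $|\lambda|=|p|$, the two networks have the same TIN region. Reversal exchanges $\sI_k$ and $\sO_k$, which preserves both conditions.
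\end{IEEEproof}

The next corollary concerns one prescribed rate vector. Its constants depend on neither $K$ nor $m$.

\begin{corollary}\label{CorLoad}
Let $R\in\mathbb{R}_+^K\setminus\{0\}$ and $\gamma_k=e^{2R_k}-1$. Suppose that the {\em coupling} $\epsilon>0$ and the {\em load} $\rho$ satisfy, for every $k$,
\[
\sum_{i\ne k}\frac{g_{ki}}{d_i}\le\epsilon,\qquad
\sum_{j\ne k}\frac{g_{jk}}{d_j}\le\epsilon,\qquad
\sum_{i\ne k}\frac{\gamma_ig_{ki}}{d_i}\le\rho,\qquad
\sum_{j\ne k}\frac{\gamma_jg_{jk}}{d_j}\le\rho .
\]
If $\rho\le1-\sqrt{2\epsilon}$, then the least $P$ with $R\in\cC(P)$ is $|p|$, where $p$ is the Foschini--Miljanic solution~\cite{FM93} of
\begin{equation}\label{eqnFM}
d_kp_k=\gamma_k\Big(1+\sum_{i\ne k}g_{ki}p_i\Big),\qquad k=1,\ldots,K.
\end{equation}
\end{corollary}

\begin{IEEEproof}
System~(\ref{eqnFM}) is equivalent to $w_k=1+\sum_{i\ne k}(\gamma_ig_{ki}/d_i)w_i$ with $p_k=\gamma_kw_k/d_k$. It has a unique solution, and $1\le w_k\le1/(1-\rho)$. Likewise, $\nu_k=1+\sum_{j\ne k}(\gamma_jg_{jk}/d_j)\nu_j$ gives $\nu_k\le1/(1-\rho)$.

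The choice $r_k=1/(\epsilon d_k)$ is admissible, and $x_k/r_k=\epsilon\nu_k\gamma_kw_k$. The left side of~(\ref{eqnTest}) is at most
\[
\frac{\epsilon/(1-\rho)+\epsilon\rho/(1-\rho)^2}{1-\epsilon/(1-\rho)}=\frac{\epsilon/(1-\rho)^2}{1-\epsilon/(1-\rho)}\le1 .
\]
Taking $R'=R=R(p)$ in~(\ref{eqnSupport}) gives $P'\ge|p|$. TIN attains this value.
\end{IEEEproof}

For separate power constraints, the quadratic condition gives a vanishing gap, whether or not there are cycles.

\begin{corollary}\label{CorInd}
Let each transmitter have its own constraint $\E\|\bv X_i\|^2\le nP$; unequal constraints reduce to this case by scaling. Suppose that
\[
\Gamma=\max_k\frac{m\left[\sI_k+\sO_k+m\,\sI_k\sO_k\right]}{\sS_k}\le\frac13 .
\]
Then for every achievable $R$ there is an $R'$ in the convex hull of $\{R(p):p\in[0,P]^K\}$ such that $R_k\le R'_k+3K\Gamma/2$ for all $k$.
\end{corollary}

\begin{IEEEproof}
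Scale so that $P=1$. Fix $\bar\mu\in\mathbb{R}_+^K$ with $|\bar\mu|=1$, and put $c=3\Gamma\le1$. Let $p$ maximize $2\bar\mu\cdot R(p)-c|p|$ over $[0,1]^K$. With the weights $\bar\mu$, we have $c_i\ge c$ if $p_i=1$, $c_i=c$ if $0<p_i<1$, and $c_i\le c$ if $p_i=0$. In the last case, raise the weight of user $i$ until $c_i=c$. Since $\gamma_i=0$, this changes neither the other prices nor the weighted rate at $p$. Call the new weights $\mu$.

For these weights, $\pi_kd_kp_k\le\bar\mu_k$ and $\pi_k\gamma_k\le\bar\mu_k$. Also $\pi_kd_k\le1+\sO_k$. Indeed, this is immediate if $p_k=1$, and otherwise $\pi_kd_k=c+\sum_{j\ne k}\pi_j\gamma_jg_{jk}$. Take $r_k=1/(m\sO_k)$. As $w_k\le1+m\sI_k$, we have $w_k/(d_kr_k)\le\Gamma$, and $r$ is admissible. Therefore
\[
\sum_{k\ne i}\pi_k\theta_kg_{ki}\le\frac1{1-\Gamma}\sum_{k:\,i\to k}\frac{\sI_k}{\sS_k}\left(1+\sO_k+m\sO_k\bar\mu_k\right)\le\frac{2\Gamma}{1-\Gamma}\le c\le c_i .
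\]
Theorem~\ref{THplane} with $q_i=1$ now gives $\bar\mu\cdot R\le\mu\cdot R\le\bar\mu\cdot R(p)+Kc/2$. This holds for every $\bar\mu$, so the claim follows from the minimax theorem.
\end{IEEEproof}

{\bf Remarks.}
\begin{enumerate}
\item Let all SNRs equal $\sS$ and all nonzero INRs equal $\sS^{\beta}$, with $\sS$ large. Theorem~\ref{THcap} covers every $\beta<1/3$, and every $\beta<1/2$ for acyclic networks. Corollary~\ref{CorInd} gives a gap tending to zero for every $\beta<1/2$. The condition of~\cite{GNAJ15} is $\beta\le1/2$.
\item The results above also hold for complex coefficients, with rates and gaps doubled. View $\mathbb{C}^n$ as $\mathbb{R}^{2n}$. A complex coefficient is a scaled rotation, and $\Delta$ is invariant under rotations.
\end{enumerate}

\subsection{Necessary Conditions}

We first show that~(\ref{eqnSupport}) is necessary for the optimality of TIN.

\begin{lemma}\label{LMburst}
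Let all $p_k>0$ and $|p|=P$, and let $\mu$ be the dual weights. Suppose that some $R'\in\cC(P')$ violates~(\ref{eqnSupport}). Then rates strictly above $R(p)$ for all users are achievable with total power below $P$. In particular, $\cC(P)\ne\cT(P)$.
\end{lemma}

\begin{IEEEproof}
The Jacobian $J$ of $R(\cdot)$ at $p$ has entries
\[
J_{ki}=\frac{\gamma_k}{2(1+\gamma_k)}\cdot\frac{1_{\{k=i\}}-\alpha_{ki}}{p_i}.
\]
It is invertible because the rows of $\alpha$ sum to less than one. Since all $c_i=1$, we have $2\mu^{T}J={\bf 1}^{T}$. Choose $\delta$ with $J\delta=R(p)-R'+\eta{\bf 1}$. For small $\eta>0$,
\[
\sum_i\delta_i=2\mu\cdot(R(p)-R')+2\eta|\mu|<P-P'.
\]
Use the scheme for $R'$ during a fraction $t$ of the block, and TIN with powers $p+t\delta$ during the rest. The rates are $R(p)+t\eta{\bf 1}+O(t^2)$. The total power is $P+t(\sum_i\delta_i+P'-P)+O(t^2)$. A small $t$ proves the first claim. The second follows from Part~3 of Lemma~\ref{LMgeom}.
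\end{IEEEproof}

\begin{theorem}\label{THnec}
Suppose that $\cC(P)=\cT(P)$ and that $\sS_k\ge1$ for all $k$. Then, for any two users $k\ne j$, the numbers $\sI=Pg_{kj}$ and $\sO=Pg_{jk}$ satisfy
\begin{equation}\label{eqnNec}
\sI+\sO+\sI\sO\left(1+\min\{\sI,\sO\}\right)\le2300\,\sS_k .
\end{equation}
\end{theorem}

\begin{IEEEproof}
The equality $\cC(P)=\cT(P)$ passes to the network obtained by silencing all other users. So we may take $K=2$, $k=1$, $j=2$ and, after scaling, $P=1$. Then $d_k=\sS_k$, $w_1=1+\sI p_2$ and $w_2=1+\sO p_1$. By Lemma~\ref{LMburst}, inequality~(\ref{eqnSupport}) holds at every positive $p$ with $p_1+p_2=1$. We test it against three schemes.

{\em \underline{Step 1 (decoding the interference)}:} Suppose that $\sO>\sS_1$. For small $p_2>0$, we have $\sO p_1/(1+\sS_2p_2)\ge\gamma_1$. Receiver~2 can then decode and remove user~1. This raises $R_2$ at no cost, contrary to~(\ref{eqnSupport}). Hence $\sO\le\sS_1$.

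{\em \underline{Step 2 (a common layer)}:} We claim that
\begin{equation}\label{eqnNecQuad}
\sI(1+\sO)\le18\,\sS_1 .
\end{equation}
For $\sI<1$ this follows from Step~1, so let $\sI\ge1$. Let user~2 add an independent Gaussian layer of power $q$, which both receivers decode first. This raises $R_2$ by
\[
\tfrac12\log\big(1+q\min\{\sI/s_1,\ \sS_2/s_2\}\big).
\]
Letting $q\to0$ in~(\ref{eqnSupport}) gives $\mu_2\min\{\sI/s_1,\sS_2/s_2\}\le1$. But $\mu_2\sS_2/s_2=\nu_2>1$. Hence
\begin{equation}\label{eqnCommon}
\sI x_2\le\sI\mu_2\le s_1=w_1+\sS_1p_1 .
\end{equation}
Put $L=1+\sI p_2+\sO p_1$. From $\lambda_2w_2=p_2(1+\sI\lambda_1)$ and $\lambda_1+\lambda_2=1$, we get $x_2=(1+\sI)p_2w_2/L$. Expanding, with $p_1+p_2=1$, shows that
\[
\sI(1+\sI)p_2w_2-Lw_1=\sI^2(1+\sO)p_1p_2-L .
\]
So~(\ref{eqnCommon}) implies $\sI^2(1+\sO)p_1p_2\le L(1+\sS_1p_1)$. Take $p_1=\min\{1/2,\sI/\sO\}$. Then $p_2\ge1/2$, $L\le3\sI$ and $1/p_1\le2\sS_1$, which gives~(\ref{eqnNecQuad}). By symmetry, $\sO(1+\sI)\le18\,\sS_2$.

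{\em \underline{Step 3 (a burst)}:} Let $\sM=\min\{\sI,\sO\}$, and suppose that $\sM\ge1$. The continuous function $x_1-x_2$ is negative at $p_1=0$ and positive at $p_1=1$. Choose $p$ so that $x_1=x_2$, and call this value $y$. By~(\ref{eqnx}), $y=p_1w_2=p_2w_1$. Thus $y\ge\sO p_1^2$ and $y\ge\sI p_2^2$. It follows that
\[
y\ge\frac{\sM}4,\qquad \gamma_k=\frac{\sS_kp_1p_2}{y}\le\frac{\sS_k}{\sqrt{\sI\sO}} .
\]
Step~2 and $\sS_k\ge1$ give $\sqrt{\sI\sO}\le\sqrt{18}\,\sS_k$. Hence $(1+\gamma_1)(1+\gamma_2)\le28\,\sS_1\sS_2/(\sI\sO)$. Since $\mu_k=y(1+1/\gamma_k)$ and $\log(1+\gamma_k)\le\gamma_k$,
\[
2\mu\cdot R(p)-|p|\le y\Big(2+\log\frac{28\,\sS_1\sS_2}{\sI\sO}\Big).
\]
Now let user~2 transmit alone with power $P'=y$. This gives
\[
2\mu\cdot R'-P'=\mu_2\log(1+\sS_2y)-y\ge y\big(\log(\sS_2y)-1\big).
\]
By~(\ref{eqnSupport}), $y\,\sI\sO\le28e^3\sS_1$. Therefore $\sI\sO\sM\le112e^3\sS_1\le2250\,\sS_1$. If $\sM<1$, the same bound follows from~(\ref{eqnNecQuad}).

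Adding the bounds on $\sO$, $\sI(1+\sO)$ and $\sI\sO\sM$ proves~(\ref{eqnNec}).
\end{IEEEproof}

\begin{corollary}\label{CorIff}
Let all $\sS_k\ge1$. Suppose that each user's strongest incoming and outgoing cross links involve the same other user. This holds whenever $K=2$ or $g_{ki}=g_{ik}$ for all $i,k$. Then, with $\Lambda$ as in~(\ref{eqnRatio}),
\[
\Lambda\le\frac1{4m}\quad\Longrightarrow\quad\cC(P)=\cT(P)\quad\Longrightarrow\quad\Lambda\le2300 .
\]
\end{corollary}

\begin{IEEEproof}
The first implication is Case~1 of Theorem~\ref{THcap}. For the second, apply Theorem~\ref{THnec} to each user and its strongest neighbor.
\end{IEEEproof}

Two examples show that~(\ref{eqnQuad}) and the load threshold also have the right order.

\begin{example}[Cascade]
Let $K=3$ and $P=1$. Let the only cross gains be $g_{21}=\sI\ge24$ and $g_{32}=\sO\ge3$. Take $p=(1/3,\,1/\sO,\,2/3-1/\sO)$. Then $\alpha_{32}=1/2$ and $\alpha_{21}\ge8/9$, so~(\ref{eqnx}) gives $x_2\ge1/6$ and $x_1\ge1/3+4/27$.

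Suppose that $\cC(P)=\cT(P)$. Let user~1 add a layer that is decoded by receivers~1 and~2. As in~(\ref{eqnCommon}), we get $\sI x_1\le s_2=1+\sI/3+\sS_2/\sO$. Hence $\sI\sO\le10\,\sS_2$. The product term in~(\ref{eqnQuad}) is therefore needed.
\end{example}

\begin{example}[Heavy load]
Let $K=2$, $d_1=d_2=1$ and $g_{12}=g_{21}=\epsilon\le1$. Give both users the target $\gamma=\rho/\epsilon$, where $0<\rho<1$. Both dual weights equal $\mu_0=(1+\gamma)/(1-\rho)^2$. One user transmitting alone with power $\mu_0$ violates~(\ref{eqnSupport}) when $\mu_0\ge e(1+\gamma)^2$. As $1+\gamma\le2/\epsilon$, this happens for $\rho\ge1-\sqrt{\epsilon/6}$. By Lemma~\ref{LMburst}, the solution of~(\ref{eqnFM}) then uses more power than necessary. The square root in Corollary~\ref{CorLoad} is thus sharp.
\end{example}

\section{The Evaluation of the Capacity Region}\label{SecEval}

\subsection{Computation}

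Under either condition of Theorem~\ref{THcap}, Part~1 of Lemma~\ref{LMgeom} reduces membership in the capacity region to a linear system.

\begin{algorithm}
\mbox{}
\begin{enumerate}
\item {\bf Initialization:} Given $R\in\mathbb{R}_+^K$, put $\gamma_k=e^{2R_k}-1$.
\item {\bf Decision:} The vector $R$ lies in $\cC(P)$ if and only if~(\ref{eqnFM}) has a solution $p\ge0$ with $|p|\le P$.
\item {\bf Supporting hyperplane:} If $|p|=P$, compute $\mu$ from~(\ref{eqnDual}). Then $R$ maximizes $\mu\cdot R'$ over $R'\in\cC(P)$.
\end{enumerate}
\end{algorithm}

Outside these conditions, a single operating point can still be certified by checking~(\ref{eqnAdm}) and~(\ref{eqnTest}).

\subsection{Numerical Results and Discussion}

Consider a fully connected network with unit direct gains and all cross gains at most $g$. Condition~(\ref{eqnCubic}) holds if
\[
4(K-1)\,g\,\big(2+gP+(gP)^2\big)\le1 .
\]
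Table~\ref{Tab} lists the largest such $P$, rounded down.

\begin{table}[h]
\centering
\caption{Total power up to which Theorem~\ref{THcap} gives the whole capacity region}\label{Tab}
\begin{tabular}{|c|c|c|c|}
\hline
$g$ & $K=2$ & $K=3$ & $K=10$\\ \hline
$-20$ dB & $26.3$ dB & $24.4$ dB & $17.1$ dB\\
$-30$ dB & $41.8$ dB & $40.2$ dB & $36.6$ dB\\ \hline
\end{tabular}
\end{table}

For instance, with $K=3$ and $g=-30$~dB, the interference at a receiver may be ten times the noise. The theorem thus reaches into the interference-limited regime.

\section{Conclusion}\label{SecConc}

We have determined the entire capacity region of the $K$-user GIFC with a shared power budget, under a cubic condition for arbitrary topologies and a quadratic condition for acyclic ones. For two users and for symmetric gain matrices, with SNRs at least one, the cubic condition characterizes the exact optimality of TIN up to a factor proportional to the degree. This paper leaves open the best constants, a characterization for all asymmetric networks, and the exact region under separate power constraints.

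\appendix[Scores and de Bruijn's Identity]

We restate the standard facts used in Sec.~\ref{SecCap}; see~\cite{Stam59,Blachman65,PV06}. Let $\bv U=\bv U_0+\bv N$ take values in a Euclidean space, where $\bv U_0$ has a finite second moment and $\bv N$ is an independent centered Gaussian vector with nonsingular covariance $\Sigma$. Then $f_{\bv U}$ is positive and infinitely differentiable, $h(\bv U)$ is finite, and the score is
\begin{equation}\label{eqnScore}
\nabla\log f_{\bv U}(\bv U)=-\Sigma^{-1}\E[\bv N|\bv U].
\end{equation}
The score is centered and square integrable, and $\E[\bv U\,\nabla\log f_{\bv U}(\bv U)^T]$ is minus the identity. If $\bv U'$ is independent of $\bv U$, then
\begin{equation}\label{eqnScoreSum}
\nabla\log f_{\bv U+\bv U'}(\bv U+\bv U')=\E\left[\nabla\log f_{\bv U}(\bv U)\,|\,\bv U+\bv U'\right].
\end{equation}
If $\bv U=(\bv A,\bv B)$, the conditional mean of its score given $\bv B$ is $(0,\nabla\log f_{\bv B}(\bv B))$.

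De Bruijn's identity says that $h(\bv U)$ is continuously differentiable in $\Sigma$, with gradient equal to half the covariance matrix of the score. Suppose that the noise variance of each coordinate of $\bv A$ and the reference variance $a$ are increased by the same amount. Writing the divergence in terms of entropy and second moments, as in~(\ref{eqnEnt}), we obtain
\begin{align}
\frac{\partial}{\partial a}D\big((\bv A,\bv B)\,\|\,\cN_a\otimes\cN_b\big)
&=-\frac12\E\|\nabla_1\log f_{\bv U}(\bv U)\|^2+\frac na-\frac{\E\|\bv A\|^2}{2a^2}\nonumber\\
&=-\frac1{2a^2}\E\left\|\bv A+a\nabla_1\log f_{\bv U}(\bv U)\right\|^2 .\label{eqnDB}
\end{align}
The same formula holds for the second block, and also when $\bv B$ is absent.

\end{document}
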